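\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb}

\newcommand{\re}{\mathbb{R}}
\newcommand{\rn}{\mathbb{R}^n}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title{On the geodesics of nearest neighbour metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53C22; Secondary 30C65, 53C20, 68U05}
\keywords{Nearest neighbour metric, Fermat distance, Gabriel graph, quasihyperbolic geometry}

\begin{abstract}
The nearest neighbour metric of a set $P\subset\rn$ is the path metric with density $4\,d(z,P)$. Chu, Miller and Sheehy proved that on $P$ it equals the shortest path metric of the complete graph with edge weights $|a-b|^2$, and they asked about extensions to powers of the density. We settle this problem. For every $q\geq2$, every dimension and every set $P$, the density $q(2d(z,P))^{q-1}$ and the edge weights $|a-b|^q$ give the same distances on $P$. This fails for every $1<q<2$. If $q>2$ and $P$ is finite, all geodesics between points of $P$ are polygonal paths in the Gabriel graph. The identity also holds on complete Riemannian manifolds of non-negative sectional curvature, and for $q=2$ it characterizes them.
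\end{abstract}
\maketitle

\section{Introduction}
Let $P\subset\rn$ be a non-empty set, whose points are called \textit{sites}, and let $\delta(z)=d(z,P)$. For $q>1$, the \textit{nearest neighbour metric} of power $q$ is
\begin{equation*}
N_q(x,y)=\inf_\gamma\int_\gamma q\,\big(2\delta(z)\big)^{q-1}\,|dz|\,,
\end{equation*}
where $\gamma$ runs through the rectifiable paths from $x$ to $y$. Its discrete counterpart is the \textit{Fermat distance}
\begin{equation*}
F_q(a,b)=\inf\Big\{\sum_{i=1}^k d(a_{i-1},a_i)^q\,:\,k\geq1,\ a_i\in P,\ a_0=a,\ a_k=b\Big\}
\end{equation*}
of two sites $a$ and $b$. (If $P$ is infinite, both may vanish for distinct points.) By testing with polygonal paths one sees that $N_q\leq F_q$ on $P\times P$.

The distance $F_q$ is the passage time in the Euclidean first passage percolation of C.D. Howard and C.M. Newman \cite{HoNe}. In data analysis it is used for learning a metric from a sample, with $q$ as a tuning parameter \cite{BRS}. For large random samples, a rescaling of $F_q$ is known to converge to a deterministic conformal metric \cite{HDH}, \cite{GJS}. The nearest neighbour metric with $q=2$ was studied by M.B. Cohen et al.\ \cite{Co}, who showed that $F_2$ approximates it within the factor $3$. Then T. Chu, G.L. Miller and D.R. Sheehy \cite{CMS} discovered that $N_2=F_2$ on $P\times P$ for every finite $P$, and also for finite unions of compact path-connected sets. Thus an infimum over all paths in $\rn$ can be computed exactly from a finite graph. Their proof lifts the sites to the vertices of a rectangular box of high dimension. The identity can also be derived from the $C^{1,1}$ extension theorem of J.C. Wells \cite{We} and E. Le Gruyer \cite{LG}. Both arguments are tied to the exponent $2$ and to the inner product.

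We study the following two problems. The first one comes from the open questions of \cite{CMS}, where extensions to powers of the nearest neighbour function are asked for.\footnote{To our recollection, the identity for $q>2$ was also conjectured, and verified for sets of four points, in a preliminary version of that work.} The second one arises because the sites often lie on a manifold, where the definitions above make sense without change.

\subsection{Power problem}
For which $q>1$ does $N_q=F_q$ hold on $P\times P$ for all finite sets $P\subset\rn$?

\subsection{Manifold problem}
On which Riemannian manifolds does the identity $N_2=F_2$ remain true?\\

We are not aware of an earlier proof of the identity for all finite sets for any exponent $q>1$ other than $2$, even in the plane, or on a curved manifold. To state the answers, call a segment between sites $a$ and $b$ a \textit{Gabriel edge} if the open ball of radius $d(a,b)/2$ about its midpoint contains no site.

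\begin{theorem}\label{euclid}
Let $q>1$.
\begin{enumerate}
\item If $q\geq2$ and $P$ is any non-empty subset of $\rn$, or of a real Hilbert space, then $N_q(a,b)=F_q(a,b)$ for all $a,b\in P$.
\item If $q>2$ and $P\subset\rn$ is finite, then every $N_q$-geodesic between two sites is a finite union of Gabriel edges.
\item If $q<2$, the identity in \textup{(1)} fails for some set of three points in $\re^2$. If $q=2$, the conclusion of \textup{(2)} fails for some such set.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{manifold}
For a complete connected Riemannian manifold $M$ the following are equivalent:
\begin{enumerate}
\item $M$ has non-negative sectional curvature.
\item $N_q=F_q$ on $P\times P$ for all non-empty $P\subset M$ and all $q\geq2$.
\item $N_2=F_2$ on $P\times P$ for all sets $P\subset M$ of three points.
\end{enumerate}
\end{theorem}

The positive statements are proved in Sections \ref{average}--\ref{general}, for a class of densities which contains the powers. The counterexamples are in Section \ref{examples}.

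It follows that, for $m$ sites in $\rn$ and any $q\geq2$, Dijkstra's algorithm finds the exact $N_q$-distances from one site to all the others in $O(nm^2)$ arithmetic operations and evaluations of powers. Another consequence is an extension theorem with the best constant, Corollary \ref{extension}. We do not determine the largest possible ratio $F_q/N_q$ for $1<q<2$.

Let us describe the method, which comes from quasihyperbolic geometry, that is, from the density $1/\delta$. To prove that small quasihyperbolic balls are convex, H. Luiro \cite[Section 2]{Lu} compares two geodesics with their average path. Averaging shortens the length element by the convexity of the norm. It may be unfavourable for the distance element, but only by a second order amount, because $\delta$ is semiconcave. For short geodesics the first effect dominates. (For the earlier case of convex domains see \cite{MaVa}, and for recent developments see \cite{IkPa}.)

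For a positive power of $\delta$ we make the same comparison with the roles exchanged. A geodesic $\gamma$ is regarded as the average of two paths $\gamma\pm\eps W$, and we look for a field $W$ for which their mean cost is smaller than the cost of $\gamma$. Semiconcavity again gives the one-sided bound that is needed.

The exponent $2$ can be predicted from the planar part of \cite{Lu}, which follows J. V\"ais\"al\"a \cite{Va} in using Voronoi cells. In the cell of a site $a$, the coordinate $(z-a)^q$ makes the metric flat. Two rays from $a$ at a small angle $\theta$ diverge at the angle $q\theta$ in this coordinate. Suppose that they enter the cell of a site $c$. Since $a$ and $c$ are mirror images in the common edge, the angle becomes $(2-q)\theta$ in the coordinate $(z-c)^q$. So for $q>2$ one edge is enough to make the rays converge.

This is only a motivation, since for $n\geq3$ the cells are not flat and contain planes of negative curvature. In the proof we instead define $W$ by a linear differential equation along $\gamma$, chosen so that the second order cost is a derivative minus a non-negative quadratic form (Lemma \ref{field}). The equation contains the direction from the nearest site but not its derivative. Hence it does not matter how $\gamma$ passes from one cell to another. We solve the equation from an interior point of $\gamma$ towards both ends and join the two solutions. The terms at the joint cancel by the parallelogram law, so the quadratic form has to vanish, and this forces $\gamma$ to be a Gabriel edge.

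\section{Estimates for the average path}\label{average}
In Sections \ref{average}--\ref{mainsection}, $M$ is a complete connected Riemannian manifold of dimension $n$ with non-negative sectional curvature, and $d$ is its distance. Shortest paths for $d$ are called \textit{segments}, and the word \textit{geodesic} is reserved for shortest paths in the weighted metric. A reader interested only in $\rn$ may read $\exp_xw$ as $x+w$.

\subsection*{Admissible weights}
Let $\vp:[0,\infty)\to[0,\infty)$ be continuous with $\vp(0)=0$, and of class $C^2$ with $\vp'>0$ on $(0,\infty)$. For $r>0$ put
\begin{equation}\label{ABC}
\begin{gathered}
A=\frac{\vp'(r)}{r}\,,\qquad B=\vp''(r)\,,\qquad C=\frac{\vp'(r)^2}{\vp(r)}\,,\\
\alpha=\frac{C-A+B}{2}\,,\qquad\beta=\frac{C-A-B}{2}\,.
\end{gathered}
\end{equation}
We call $\vp$ \textit{admissible} if $\alpha\geq0$ and $\beta\geq0$ for all $r>0$, and \textit{strictly admissible} if in addition $\alpha>0$ for all $r>0$. An admissible weight has $C\geq A$, that is,
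\begin{equation}\label{superlinear}
\frac{\vp(r)}{r}\leq\vp'(r)\,.
\end{equation}
For $\vp(r)=r^s$ we have $\alpha=s(s-1)r^{s-2}$ and $\beta=0$. Therefore the weight $q(2r)^{q-1}$ is admissible for $q\geq2$ and strictly admissible for $q>2$.

Write $\Phi(r)=\int_0^r\vp$. Given the set of sites $P$, the \textit{cost} of a rectifiable path is
\begin{equation*}
l_\vp(\gamma)=\int_\gamma\vp(\delta(z))\,|dz|\,,
\end{equation*}
and $N_\vp(x,y)$ is the infimum of the costs of paths from $x$ to $y$. We define $F_\vp$ like $F_q$, with the edge weights $2\Phi(d(a_{i-1},a_i)/2)$. The choice $\vp(r)=q(2r)^{q-1}$ gives $N_q$ and $F_q$. A segment of length $r$ starting from a site costs at most $\Phi(r)$. Applying this to both halves of each edge, we get
\begin{equation}\label{easy}
N_\vp(a,b)\leq F_\vp(a,b)\leq2\Phi\big(d(a,b)/2\big)\quad\text{for }a,b\in P\,.
\end{equation}

The next two propositions control the distance element and the length element. They take the place of Propositions 2.3 and 2.1 of \cite{Lu}.

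\begin{proposition}\label{distance}
Let $c,x\in M$, $r=d(c,x)>0$, and let $p$ be the unit tangent at $x$ of a segment from $c$ to $x$. If $\psi$ is increasing and $C^2$ on $(0,\infty)$ and $w\in T_xM$, then, as $\eps\to0$,
\begin{align*}
\psi\big(d(c,\exp_x\eps w)\big)\leq\ &\psi(r)+\eps\psi'(r)\,p\cdot w\\
&+\frac{\eps^2}{2}\Big(\psi''(r)(p\cdot w)^2+\frac{\psi'(r)}{r}\big(|w|^2-(p\cdot w)^2\big)\Big)+o(\eps^2)\,.
\end{align*}
The error is uniform when $|w|$ is bounded and $r$ stays in a compact subset of $(0,\infty)$.
\end{proposition}
\textit{Proof.}
For non-negative curvature, the hinge version of Toponogov's theorem \cite[Theorem 2.2]{ChEb} states that $d(c,\exp_xv)\leq|rp+v|$ for all $v\in T_xM$. (In $\rn$ this is an equality.) The claim follows from
\begin{equation*}
|rp+\eps w|=r+\eps\,p\cdot w+\frac{\eps^2}{2r}\big(|w|^2-(p\cdot w)^2\big)+O(|\eps|^3)
\end{equation*}
and Taylor's formula for $\psi$.
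\hfill$\Box$\\

If a path $\gamma$ is parametrized by arc length, we identify the tangent spaces along it with $\rn$ by parallel transport. Vector fields along $\gamma$ then become $\rn$-valued functions, and the covariant derivative becomes the usual one. We write $T=\gamma'$ and $w^\perp=w-(T\cdot w)T$.

\begin{proposition}\label{length}
Let $\gamma:[t_1,t_2]\to M$ be parametrized by arc length and let $W$ be a Lipschitz field along $\gamma$. Then, uniformly for almost all $t$,
\begin{equation*}
\Big|\frac{d}{dt}\exp_{\gamma(t)}\eps W(t)\Big|\leq1+\eps\,T\cdot W'+\frac{\eps^2}{2}|(W')^\perp|^2+O(|\eps|^3)\,.
\end{equation*}
\end{proposition}
\textit{Proof.}
For almost every $t$, the derivative on the left is $J(\eps)$, where $J$ is the Jacobi field along $\eps\mapsto\exp_{\gamma(t)}\eps W(t)$ with $J(0)=T$ and $J'(0)=W'$. These data are bounded, so the Jacobi equation gives
\begin{equation*}
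|J(\eps)|^2=|T+\eps W'|^2-\eps^2\,R(T,W)W\cdot T+O(|\eps|^3)\,.
\end{equation*}
Here $R(T,W)W\cdot T\geq0$ by the curvature assumption. It remains to expand $|T+\eps W'|$.
\hfill$\Box$

\section{Finite sets of sites}\label{finite}
In this section and the next one, $P\subset M$ is finite and $\vp$ is admissible. A geodesic of $N_\vp$ between two different sites is called \textit{elementary} if it contains no other site.

\begin{proposition}\label{exist}
Any two different sites are joined by a geodesic, and every such geodesic is a finite union of elementary ones. An elementary geodesic from $a$ to $b$ is rectifiable and has cost $N_\vp(a,b)$. If $\gamma:[0,L]\to M$ is its parametrization by arc length, then
\begin{equation}\label{ends}
\delta(\gamma(t))=t\ \text{ for $t$ near }0\,,\qquad\delta(\gamma(t))=L-t\ \text{ for $t$ near }L\,.
\end{equation}
\end{proposition}
\textit{Proof.}
The density is continuous, and every point is surrounded by arbitrarily small closed annuli on which it is positive. Hence $N_\vp$ is a length metric which induces the topology of $M$. Since $\delta$ is $1$-Lipschitz,
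\begin{equation}\label{lower}
N_\vp(a,x)\geq\Phi(\delta(x))\quad\text{for }a\in P,\ x\in M\,,
\end{equation}
with equality if $a$ is a site nearest to $x$. By (\ref{lower}), closed $N_\vp$-bounded sets are compact. So geodesics exist, as in any complete locally compact length space \cite[Section 2.5]{BBI}. A geodesic is injective, and thus the sites cut it into finitely many elementary pieces.

Consider an elementary geodesic from $a$ to $b$. On $M\setminus P$ the density is continuous and positive. Therefore the compact subarcs not containing $a$ or $b$ are rectifiable, and their cost is their $N_\vp$-length. For points $x$ of the geodesic close to $a$ we have equality in (\ref{lower}). Differentiating it with respect to arc length gives $\vp(\delta)=\vp(\delta)\delta'$, so $\delta'=1$ almost everywhere. Thus the subarc from $a$ to $x$ has length $\delta(x)$. The same holds at $b$, and the claims follow.
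\hfill$\Box$

\subsection*{Notation along a geodesic}
Fix an elementary geodesic $\gamma:[0,L]\to M$ from $a$ to $b$, parametrized by arc length. Choose $0<t_1<L/4$ so small that the formulas (\ref{ends}) hold on $[0,2t_1]$ and $[L-2t_1,L]$, and let $t_2=L-t_1$. We abbreviate $\delta(t)=\delta(\gamma(t))$. The functions $\vp$, $\vp'$ and those in (\ref{ABC}) are evaluated at $r=\delta(t)$. They are bounded on $[t_1,t_2]$, and $\vp$ and $\vp'$ are Lipschitz and bounded away from zero there.

For $t\in[t_1,t_2]$, consider the unit tangents at $\gamma(t)$ of all segments from a nearest site to $\gamma(t)$. They form a non-empty compact set, and this set-valued function of $t$ has a closed graph. Hence we can select one of them, $p(t)$, in a Borel measurable way. Put
\begin{equation*}
u=p\cdot T\,.
\end{equation*}
For a Lipschitz field $W$ on a subinterval of $[t_1,t_2]$ define
\begin{align*}
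E_W&=\vp'\,|W|^2\,,\\
Q_W&=A|W|^2+(B-A)(p\cdot W)^2+2\vp'\,(p\cdot W)(T\cdot W')+\vp\,|(W')^\perp|^2\,.
\end{align*}
Reversing the direction of $\gamma$ changes the signs of $T$ and $W'$, and leaves $p$, $E_W$ and $Q_W$ unchanged.

\begin{lemma}\label{variation}
The tangent $T$ is Lipschitz on $[t_1,t_2]$, and almost everywhere
\begin{equation}\label{euler}
\delta'=u\,,\qquad T'=\frac{\vp'}{\vp}\,p^\perp\,.
\end{equation}
Moreover, every Lipschitz field $W$ on $[t_1,t_2]$ satisfies
\begin{equation}\label{index}
I(W):=E_W(t_1)+E_W(t_2)+\int_{t_1}^{t_2}Q_W\,dt\,\geq0\,.
\end{equation}
\end{lemma}
\textit{Proof.}
Let $\omega_\eps(t)=\exp_{\gamma(t)}\eps W(t)$ for $t\in[t_1,t_2]$. We estimate $\delta(\omega_\eps(t))$ from above by the distance to the site which was used in the choice of $p(t)$. Multiplying the bounds of Propositions \ref{distance} and \ref{length} and integrating, we obtain
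\begin{equation}\label{expansion}
\begin{split}
l_\vp(\omega_\eps)\leq l_\vp(\omega_0)&+\eps\int_{t_1}^{t_2}\big(\vp'\,p\cdot W+\vp\,T\cdot W'\big)\,dt\\
&+\frac{\eps^2}{2}\int_{t_1}^{t_2}Q_W\,dt+o(\eps^2)\,.
\end{split}
\end{equation}
If $W$ vanishes at $t_1$ and $t_2$, then $l_\vp(\omega_\eps)\geq l_\vp(\omega_0)$ for both signs of $\eps$, so the first integral is zero. This means that $\vp T$ is, up to a null set, a Lipschitz function with derivative $\vp'p$. Hence $T$ is Lipschitz and $\vp'\delta'T+\vp T'=\vp'p$. Since $T\cdot T'=0$, the tangential and normal parts of this equation are (\ref{euler}).

For a general $W$, complete $\omega_\eps$ to a path $\gamma_\eps$ from $a$ to $b$ by adding a segment at each end. The first segment costs at most $\Phi(d(a,\omega_\eps(t_1)))$. We have $d(a,\gamma(t_1))=\delta(t_1)=t_1$, and $\gamma_{|[0,t_1]}$ costs exactly $\Phi(t_1)$. By Proposition \ref{distance} with $\psi=\Phi$ and by (\ref{superlinear}),
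\begin{equation*}
\Phi\big(d(a,\omega_\eps(t_1))\big)+\Phi\big(d(a,\omega_{-\eps}(t_1))\big)\leq2\Phi(t_1)+\eps^2E_W(t_1)+o(\eps^2)\,.
\end{equation*}
The corresponding estimate holds at $t_2$. Together with (\ref{expansion}) for $\eps$ and $-\eps$, these give
\begin{equation*}
l_\vp(\gamma_\eps)+l_\vp(\gamma_{-\eps})\leq2\,l_\vp(\gamma)+\eps^2I(W)+o(\eps^2)\,.
\end{equation*}
The left-hand side is at least $2\,l_\vp(\gamma)$, which proves (\ref{index}).
\hfill$\Box$

\section{The main lemma}\label{mainsection}
\begin{lemma}\label{main}
Let $P\subset M$ be finite and let $\vp$ be strictly admissible. Then every elementary geodesic from $a$ to $b$ is a Gabriel edge, and its cost is $2\Phi(d(a,b)/2)$.
\end{lemma}

We keep the notation of the previous section and begin with two auxiliary results. The first one is the real case of Buzano's inequality \cite{Bu}. We include the proof because we need the case of equality.

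\begin{proposition}\label{buzano}
Let $p$ and $T$ be unit vectors and $u=p\cdot T$. Then
\begin{equation*}
G(w):=(1+u)|w|^2-2(p\cdot w)(T\cdot w)\geq0\quad\text{for all }w\in\rn\,.
\end{equation*}
If $G(w)=0$, then
\begin{equation}\label{equality}
p\cdot w=T\cdot w\quad\text{and}\quad(1+u)\,w^\perp=(T\cdot w)\,p^\perp\,.
\end{equation}
\end{proposition}
\textit{Proof.}
Since $|p+T|^2=2(1+u)$, we have
\begin{equation*}
2G(w)=\Big(|p+T|^2|w|^2-\big((p+T)\cdot w\big)^2\Big)+\big((p-T)\cdot w\big)^2\,,
\end{equation*}
and both terms are non-negative. If they vanish, then $p\cdot w=T\cdot w$ and $|p+T|^2w=((p+T)\cdot w)(p+T)$. Thus $(1+u)w=(T\cdot w)(p+T)$, and we take the component orthogonal to $T$.
\hfill$\Box$\\

The second result provides the test fields. Consider on $[t_1,t_2]$ the equation
\begin{equation}\label{ode}
W'=\frac{\vp'}{\vp}\,W^\perp+\xi\,T\,,\quad\text{where}\quad\xi=\frac{C\,(T\cdot W)-(B-A)(p\cdot W)}{2\vp'}\,.
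\end{equation}
It is linear in $W$, with bounded measurable coefficients. So it has a unique Lipschitz solution with a given value at a given point, and a solution which is non-zero at one point is non-zero everywhere.

\begin{lemma}\label{field}
If $W$ solves \textup{(\ref{ode})} and $t_0\in[t_1,t_2]$, then
\begin{equation*}
E_W(t_1)+\int_{t_1}^{t_0}Q_W\,dt\,\leq E_W(t_0)-\int_{t_1}^{t_0}\alpha\,G(W)\,dt\,.
\end{equation*}
\end{lemma}
\textit{Proof.}
Write $X=p\cdot W$ and $Y=T\cdot W$. By (\ref{ode}) and $\delta'=u$, we have almost everywhere
\begin{align*}
Q_W&=A|W|^2+(B-A)X^2+2\vp'\xi X+C|W^\perp|^2\,,\\
E_W'&=Bu|W|^2+2\vp'\xi Y+2C|W^\perp|^2\,.
\end{align*}
We subtract, and insert $|W^\perp|^2=|W|^2-Y^2$ and the value of $\xi$. This yields
\begin{align*}
Q_W-E_W'&=(A-C-Bu)|W|^2+(B-A)X^2+CY^2\\
&\qquad+\big(CY-(B-A)X\big)(X-Y)\\
&=(A-C-Bu)|W|^2+(C-A+B)XY\\
&=-\alpha\,G(W)-\beta(1-u)|W|^2\,,
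\end{align*}
where the last step uses $C-A=\alpha+\beta$ and $B=\alpha-\beta$. Since $\beta\geq0$ and $u\leq1$, the claim follows by integration.
\hfill$\Box$

\subsection*{The proof of Lemma \ref{main}}
Fix a Lebesgue point $t_0\in(t_1,t_2)$ of $p$, and write $p_0=p(t_0)$, $T_0=T(t_0)$ and $\lambda=\vp'(\delta(t_0))$. Let $U$ be the solution of (\ref{ode}) on $[t_1,t_0]$ with
\begin{equation*}
U(t_0)=p_0+T_0\,.
\end{equation*}
In the first part of the proof we show that
\begin{equation}\label{vanish}
G(U)=0\quad\text{almost everywhere on }(t_1,t_0)\,.
\end{equation}
In the second part we deduce the shape of $\gamma$ from this.

\subsection*{Part 1: Joining two fields}
By Lemma \ref{field},
\begin{equation}\label{left}
E_U(t_1)+\int_{t_1}^{t_0}Q_U\,dt\,\leq\lambda|p_0+T_0|^2-\int_{t_1}^{t_0}\alpha\,G(U)\,dt\,.
\end{equation}
Apply the same construction to the reversed geodesic, whose tangent is $-T$, and discard the last term by Proposition \ref{buzano}. We obtain a Lipschitz field $V$ on $[t_0,t_2]$ with $V(t_0)=p_0-T_0$ and
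\begin{equation}\label{right}
E_V(t_2)+\int_{t_0}^{t_2}Q_V\,dt\,\leq\lambda|p_0-T_0|^2\,.
\end{equation}

For small $h>0$, let $W_h$ be the continuous field which equals $U$ on $[t_1,t_0]$, equals $V$ on $[t_0+h,t_2]$, and is affine on $[t_0,t_0+h]$. Because $V$ and $T$ are Lipschitz, on the middle interval we have
\begin{equation*}
W_h'(t)=-\frac2h\,T(t)+O(1)\,,\qquad W_h(t)=p_0+\Big(1-\frac{2(t-t_0)}{h}\Big)T_0+O(h)\,.
\end{equation*}
In particular, $W_h$ and $(W_h')^\perp$ are bounded there independently of $h$, and so
\begin{equation*}
\int_{t_0}^{t_0+h}Q_{W_h}\,dt=-\frac4h\int_{t_0}^{t_0+h}\vp'\,(p\cdot W_h)\,dt+O(h)\,.
\end{equation*}
The mean value of $W_h$ over this interval tends to $p_0$, and $t_0$ is a Lebesgue point of $p$. Hence the right-hand side tends to $-4\lambda|p_0|^2=-4\lambda$. Now (\ref{index}), (\ref{left}) and (\ref{right}) give
\begin{equation*}
0\leq\lim_{h\to0}I(W_h)\leq\lambda\big(|p_0+T_0|^2+|p_0-T_0|^2-4\big)-\int_{t_1}^{t_0}\alpha\,G(U)\,dt\,.
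\end{equation*}
The expression in parentheses is zero, since $p_0$ and $T_0$ are unit vectors. As $\alpha>0$ and $G\geq0$, this proves (\ref{vanish}).

\subsection*{Part 2: The shape of the geodesic}
By (\ref{vanish}), the equations (\ref{equality}) hold for $w=U(t)$ at almost every $t\in(t_1,t_0)$. The field $Z=U^\perp=U-(T\cdot U)T$ is Lipschitz, and (\ref{ode}), (\ref{euler}) and (\ref{equality}) show that
\begin{align*}
Z\cdot Z'&=Z\cdot U'-(T\cdot U)\,Z\cdot T'\\
&=\frac{\vp'}{\vp}\Big(|Z|^2-(T\cdot U)\,Z\cdot p^\perp\Big)=-\frac{\vp'}{\vp}\,u\,|Z|^2
\end{align*}
almost everywhere. On $(t_1,2t_1)$ we have $u=\delta'=1$, that is $p=T$, almost everywhere. Thus (\ref{equality}) gives $Z=0$ near $t_1$. Since $|Z|^2$ solves a linear equation with a bounded coefficient, $Z=0$ on all of $[t_1,t_0]$.

Suppose that $p_0\neq-T_0$. Then $U$ does not vanish anywhere, so $U=(T\cdot U)T$ with $T\cdot U\neq0$. The first equation in (\ref{equality}) now says that $u=1$. Therefore $\delta'=1$ almost everywhere on $(0,t_0)$. We have shown that for almost every $t_0\in(t_1,t_2)$,
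\begin{equation}\label{alternative}
\delta(t_0)=t_0\qquad\text{or}\qquad\delta'(t_0)=-1\,.
\end{equation}

The function $t-\delta(t)$ is non-decreasing, so its zero set is an interval $[0,m]$, where $m>t_1$. By (\ref{alternative}) and the choice of $t_2$, we have $\delta'=-1$ almost everywhere on $(m,L)$. As $\delta(L)=0$, it follows that
\begin{equation*}
\delta(t)=\min\{t,L-t\}\quad\text{for all }t\in[0,L]\,.
\end{equation*}
Hence $N_\vp(a,b)=l_\vp(\gamma)=2\Phi(L/2)$. Comparing this with (\ref{easy}), we get $L\leq d(a,b)$. So $\gamma$ is a segment, and it is a Gabriel edge because $\delta(L/2)=L/2$.
\hfill$\Box$

\section{The case of general sets}\label{general}
It remains to remove the assumptions that $P$ is finite and $\alpha>0$.

\begin{theorem}\label{weights}
Let $M$ be a complete connected Riemannian manifold of non-negative sectional curvature, or a real Hilbert space. If $P\subset M$ is non-empty and $\vp$ is admissible, then $N_\vp=F_\vp$ on $P\times P$.
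\end{theorem}
\textit{Proof.}
By (\ref{easy}), it suffices to show that
\begin{equation}\label{goal}
F_\vp(a,b)\leq l_\vp(\gamma)
\end{equation}
for every rectifiable path $\gamma$ between sites $a$ and $b$.

Assume first that $M$ is a manifold and $P$ is finite. If $\vp$ is strictly admissible, we cut a geodesic from $a$ to $b$ into elementary pieces by Proposition \ref{exist}. Lemma \ref{main} shows that its cost is the weight of a chain of sites from $a$ to $b$, and (\ref{goal}) follows. If $\vp$ is only admissible, put $\sigma(r)=r\vp'(r)/\vp(r)>0$. Then
\begin{equation*}
2\alpha=\frac{\vp}{r^2}\big(r\sigma'+2\sigma(\sigma-1)\big)\,,\qquad2\beta=-\frac{\vp}{r^2}\,r\sigma'\,.
\end{equation*}
Replacing $\vp$ by $\vp^{1+\eps}$ multiplies $\sigma$ by $1+\eps$. Thus $\vp^{1+\eps}$ is strictly admissible for every $\eps>0$, and (\ref{goal}) holds for it. As $\eps\to0$, we have $\vp^{1+\eps}\to\vp$ uniformly on bounded intervals. Both sides of (\ref{goal}) converge, since the left-hand side is a minimum over the finitely many chains without repetitions.

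If $P$ is a finite subset of a Hilbert space, project $\gamma$ orthogonally onto a finite-dimensional subspace containing $P$. This increases neither lengths nor distances to the sites, so (\ref{goal}) follows from the case of $\rn$.

Finally, let $P$ be arbitrary. Since the image of $\gamma$ is compact, there are finite sets $P_k\subset P$ containing $a$ and $b$ such that $d(\,\cdot\,,P_k)\to\delta$ uniformly on $\gamma$. A chain in $P_k$ is a chain in $P$, and therefore
\begin{equation*}
F_\vp(a,b)\leq\int_\gamma\vp\big(d(z,P_k)\big)\,|dz|\,\to\,l_\vp(\gamma)\quad\text{as }k\to\infty\,.
\end{equation*}
\hfill$\Box$\\

The dual form of the identity is an extension theorem. For $q=2$ in a Hilbert space it is contained in \cite{We}, \cite{LG}.

\begin{corollary}\label{extension}
Let $M$ and $P$ be as above and $q\geq2$. Suppose that $f:P\to\re$ satisfies $|f(a)-f(b)|\leq d(a,b)^q$ for all $a,b\in P$. Then $f$ has a locally Lipschitz extension $g:M\to\re$ with
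\begin{equation*}
\limsup_{y\to x}\frac{|g(y)-g(x)|}{d(x,y)}\leq q\,2^{q-1}\,d(x,P)^{q-1}\quad\text{for all }x\in M\,.
\end{equation*}
The constant $q\,2^{q-1}$ cannot be decreased.
\end{corollary}
\textit{Proof.}
Summing along chains, we get $|f(a)-f(b)|\leq F_q(a,b)=N_q(a,b)$. Hence $g(x)=\inf_{a\in P}(f(a)+N_q(a,x))$ is finite, extends $f$, and satisfies $|g(x)-g(y)|\leq N_q(x,y)$. This implies the claim, because the density is continuous. For the sharpness, take $P=\{a,b\}$ with $f(b)-f(a)=d(a,b)^q$ and integrate along a segment from $a$ to $b$.
\hfill$\Box$

\section{The counterexamples}\label{examples}
\begin{proposition}\label{smallq}
If $1<q<2$, there is a set $P=\{a,0,b\}\subset\re^2$ with $N_q(a,b)<F_q(a,b)$.
\end{proposition}
\textit{Proof.}
The function $\log\sin(\pi s/2)-(s-1)\log2$ is strictly concave on $[\frac12,1]$ and vanishes at both ends. Taking $s=1/q$, we see that $(2\sin\frac{\pi}{2q})^q>2$. So there is $0<\theta<\pi/q$ with $(2\sin\frac\theta2)^q>2$. In complex notation, let $a=1$ and $b=e^{i\theta}$. Then $|a-b|^q>2$, and thus $F_q(a,b)=2$.

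The segments $[a,a/2]$ and $[b/2,b]$ cost at most $\frac12$ each. The map $w=2^{q-1}z^q$ takes the sector $0\leq\arg z\leq\theta$ onto a convex sector, and
\begin{equation*}
q(2\delta(z))^{q-1}|dz|\leq q(2|z|)^{q-1}|dz|=|dw|\,.
\end{equation*}
The images of $a/2$ and $b/2$ are $\frac12$ and $\frac12e^{iq\theta}$, and the preimage of the chord between them costs at most $\sin(q\theta/2)$. Hence $N_q(a,b)\leq1+\sin(q\theta/2)<2$.
\hfill$\Box$

\subsection*{A curved geodesic}
Let $q=2$ and $P=\{a,0,b\}\subset\re^2$, where $a=(2,0)$ and $b=(0,2)$. Then $N_2(a,b)=F_2(a,b)=8$. Put $x=(1,\frac12)$ and $y=(\frac12,1)$, and join these points by the arc of a hyperbola
\begin{equation*}
z(t)=\Big(t,\frac{1}{2t}\Big)\,,\qquad\frac12\leq t\leq1\,.
\end{equation*}
Writing $v\wedge w$ for the determinant of $v,w\in\re^2$, we have
\begin{equation}\label{hyperbola}
|z'|=\frac{|z|}{t}\,,\qquad z\wedge z'=-\frac1t\,,\qquad\int_{1/2}^14|z||z'|\,dt=\int_{1/2}^1\big(4t+t^{-3}\big)\,dt=3\,.
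\end{equation}
The segments $[a,x]$ and $[y,b]$ cost at most $2|a-x|^2=2|b-y|^2=\frac52$ each. Together with the arc they form a path of cost at most $8$. This path is a geodesic, and it is not polygonal.

In negative curvature the same path becomes cheaper than every chain of sites.

\begin{proposition}\label{negative}
Suppose that a complete connected Riemannian manifold has sectional curvature $K<0$ on some plane $\Pi\subset T_oM$. Then there is a set $P=\{a,o,b\}$ with $N_2(a,b)<F_2(a,b)$.
\end{proposition}
\textit{Proof.}
Identify $\Pi$ with $\re^2$. For small $\eps>0$, let $v\in\re^2$ stand for the point $\exp_o(\eps v)$, and multiply all distances of $M$ by $1/\eps$. This does not change the ratio of $N_2$ and $F_2$. Put $\eta=-K\eps^2/3>0$. Then $d(o,v)=|v|$, and the standard expansions in normal coordinates read
\begin{align*}
d(v,w)^2&=|v-w|^2+\eta\,(v\wedge w)^2+o(\eta)\,,\\
\|w\|_v^2&=|w|^2+\eta\,(v\wedge w)^2+o(\eta)\,,
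\end{align*}
uniformly for bounded $v,w\in\re^2$ as $\eps\to0$. Here $\|w\|_v$ is the length of $w$ as a tangent vector at $v$.

Take $a=(2,0)$ and $b=(4\eta,2)$. Then $d(a,o)^2+d(o,b)^2=8+o(\eta)$ and
\begin{equation*}
d(a,b)^2=(2-4\eta)^2+4+16\eta+o(\eta)=8+o(\eta)\,,
\end{equation*}
so that $F_2(a,b)=8+o(\eta)$. With $x$, $y$ and $z(t)$ as above,
\begin{equation*}
d(a,x)^2=\tfrac54+\eta+o(\eta)\,,\qquad d(b,y)^2=\tfrac54-3\eta+o(\eta)\,.
\end{equation*}
By (\ref{hyperbola}), the arc costs at most
\begin{equation*}
\int_{1/2}^14|z|\Big(|z'|+\eta\,\frac{(z\wedge z')^2}{2|z'|}\Big)\,dt+o(\eta)=3+2\eta\log2+o(\eta)\,.
\end{equation*}
Adding $2d(a,x)^2+2d(b,y)^2$ for the two segments, we obtain
\begin{equation*}
N_2(a,b)\leq8-(4-2\log2)\,\eta+o(\eta)\,,
\end{equation*}
which is less than $F_2(a,b)$ for small $\eps$.
\hfill$\Box$

\subsection*{Proof of Theorems \ref{euclid} and \ref{manifold}}
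In Theorem \ref{euclid}, part (1) is Theorem \ref{weights} for $\vp(r)=q(2r)^{q-1}$, and part (2) follows from Proposition \ref{exist} and Lemma \ref{main}. Part (3) is given by Proposition \ref{smallq} and the curved geodesic above. In Theorem \ref{manifold}, (1) implies (2) by Theorem \ref{weights}, (3) is a special case of (2), and (3) implies (1) by Proposition \ref{negative}.
\hfill$\Box$

\end{document}
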